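\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Dirac operators via a single contraction]
{Block Diagonalization of General Dirac Operators via a Single Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baskakov, Krishtal, and Uskova that a
Dirac operator with a general square-summable potential is similar to an
orthogonal direct sum of finite rank operators. After a gauge change, the
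similarity is found by one application of the contraction principle in a fixed
weighted Hilbert--Schmidt space. The required estimates follow from the
Cauchy--Schwarz inequality.
\end{abstract}
\maketitle

\section{Introduction}

A Dirac operator on an interval is one of the basic non-self-adjoint boundary
value problems. Its spectrum, its spectral expansions, and the group associated
with it are easy to describe once the operator is in block diagonal form.

Such a form is provided by the main theorem of Baskakov, Krishtal, and Uskova
\cite[Theorem 2.2]{BKU}. The purpose of this paper is to give a simpler proof of
that result, which appears below as Theorem \ref{main}. We also recover the
formula for the blocks, modulo a nuclear operator, from the explicit version
\cite[Theorem 6.6]{BKU}.

Let $\HH=L^2([0,\omega],\CC^2)$, with the measure $dt/\omega$. The operators in
question are
\begin{equation}\label{dirac}
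L_{bc}y=i\begin{pmatrix}1&0\\0&-1\end{pmatrix}y'
-\begin{pmatrix}p_1&p_2\\p_3&p_4\end{pmatrix}y,
\qquad p_1,\dots,p_4\in L^2[0,\omega].
\end{equation}
The domain $D$ of $L_{bc}$ consists of the functions
$y=(y_1,y_2)\in W_2^1([0,\omega],\CC^2)$ that satisfy a boundary condition of one
of three types:
\begin{enumerate}
\item[(a)] $bc=per$: $y(0)=y(\omega)$;
\item[(b)] $bc=ap$: $y(0)=-y(\omega)$;
\item[(c)] $bc=dir$: $y_1(0)=y_2(0)$ and $y_1(\omega)=y_2(\omega)$.
\end{enumerate}

In \cite{DM}, Djakov and Mityagin proved for $p_1=p_4=0$ that the Riesz
projections of $L_{bc}$ are quadratically close to the free ones. They majorize
the matrix of the potential by a Hankel matrix, as we do, and then estimate the
contour integrals of the resolvent series term by term. Mykytyuk and Puyda
\cite{MP} gave a shorter argument for $bc=dir$, which rests on transformation
operators and on the asymptotics of zeros of entire functions.

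In \cite{LM,SS}, Riesz basis properties were established for summable
potentials. Mityagin and Siegl \cite{MS} recently did the same, with $bc=dir$,
for distributions whose Fourier coefficients decay like a power.

In \cite{BDS}, Baskakov, Derbushev, and Shcherbakov obtained the similarity
theorem for $p_1=p_4=0$ by the method of similar operators. Their scheme was
extended to general potentials in \cite{BKU} and put in abstract form in
\cite{BKU2}; these three papers are the closest to ours. The scheme has two
stages. A first similarity replaces the potential with a Hilbert--Schmidt
operator $B$. A second one is then found in a space whose weight is built from
the rows and columns of $B$. One stage is known to be enough for small bounded
perturbations; see, e.g., \cite{Pol}.

Here we show that one stage is enough for every $L^2$ potential. We keep the
gauge change of \cite{BKU,SS}, as well as the transforms $J$ and $\Gamma$ and the
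quadratic equation of the method of similar operators, which goes back to
Friedrichs \cite{F}. The new point is to solve that equation for the similarity
itself, in the Hilbert--Schmidt norm with the weight $(1+|j-n|)^{1/3}$ on the
$(j,n)$ entry. The first stage, the weight depending on $B$, and the theory of
admissible triplets then become unnecessary, and all boundary conditions are
treated at once. No prior information on the spectrum or the root vectors of
$L_{bc}$ is used. On a single column, our norm is a shifted Sobolev norm of the
kind used for Hill operators in \cite{KM,P}. Sums with unequal exponents, like
those in Lemma \ref{small}, also occur in the resolvent estimates of
\cite[Lemma 2.1]{MS}.

Section \ref{prelim} contains the notation and the statement of the theorem. In
Section \ref{gauge}, we reduce the theorem to an identity between matrices. The
estimates are proved in Section \ref{est}, and Section \ref{final} completes the
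proof.

\section{Notation and Preliminaries}\label{prelim}

We write $\Sch_2$ and $\Sch_1$ for the Hilbert--Schmidt and the nuclear operators
in $\HH$, and $\|\cdot\|_2$ for the norm of $\Sch_2$. For a sequence $u$, the
symbol $\|u\|$ means its norm in $\ell^2=\ell^2(\ZZ)$.

If $bc\in\{per,ap\}$, let $d_1$ and $d_2$ be the averages of $p_1$ and $p_4$ over
$[0,\omega]$. If $bc=dir$, let $d_1=d_2$ be the average of $(p_1+p_4)/2$. Put
\begin{gather*}
\phi_1(t)=\int_0^t(d_1-p_1(x))\,dx,\qquad
\phi_2(t)=\int_0^t(p_4(x)-d_2)\,dx,\\
q_2=p_2e^{i(\phi_2-\phi_1)},\qquad q_3=p_3e^{i(\phi_1-\phi_2)}.
\end{gather*}
Let $W$ be the unitary operator of multiplication by
$\diag(e^{i\phi_1},e^{i\phi_2})$, and define
\[
Ay=i\begin{pmatrix}1&0\\0&-1\end{pmatrix}y'
-\begin{pmatrix}d_1&0\\0&d_2\end{pmatrix}y,\qquad
Qy=\begin{pmatrix}0&q_2\\q_3&0\end{pmatrix}y,\qquad y\in D.
\]
The operators $W$, $A$, and $Q$ are called $W_{bc}$, $\widetilde L^P_{bc}$, and
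$Q$ in \cite{BKU}.

For $bc=per$, $ap$, $dir$, let $\lambda_n$ be $2\pi n/\omega$,
$\pi(2n+1)/\omega$, $\pi n/\omega$, respectively, and let
$e^1_n=(e^{-i\lambda_nt},0)$ and $e^2_n=(0,e^{i\lambda_nt})$. Put
$r=\omega(d_1-d_2)/(2\pi)$, and let $s=r$ if $r\in\ZZ$ and $s=0$ otherwise. As in
\cite{BKU}, we use the subspaces
\begin{equation}\label{blocks}
\HH_n=\begin{cases}
\operatorname{span}\{e^1_{n+s},e^2_n\},& bc\in\{per,ap\},\\
\operatorname{span}\{(e^1_n+e^2_n)/\sqrt2\},& bc=dir,
\end{cases}
\qquad \HH_{(m)}=\bigoplus_{|n|\le m}\HH_n.
\end{equation}
Let $P_n$ be the orthogonal projection onto $\HH_n$. By the theory of Fourier
series, the vectors in \eqref{blocks} form an orthonormal basis of $\HH$, and
$D=\{y:\sum n^2\|P_ny\|^2<\infty\}$. (For $bc=dir$, expand the function on
$[-\omega,\omega]$ that equals $y_2(t)$ for $t\ge0$ and $y_1(-t)$ for $t<0$.)

The operator $A$ is diagonal in this basis. Its restriction $A_n$ to $\HH_n$ has
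spectrum $\{\lambda_{n+s}-d_1,\lambda_n-d_2\}$. Thus, an eigenvalue of $A_j$ and
an eigenvalue of $A_n$ differ by $(\lambda_1-\lambda_0)(j-n+\kappa)$, where
$\kappa\in\{0,\pm(r-s)\}$ is either zero or not an integer. Hence there is
$\gamma>0$ such that
\begin{equation}\label{gap}
\operatorname{dist}(\sigma(A_j),\sigma(A_n))\ge\gamma^{-1}(1+|j-n|),
\qquad j\ne n.
\end{equation}

By a \emph{matrix} we mean any family $X=(X_{jn})_{j,n\in\ZZ}$ of operators
$X_{jn}:\HH_n\to\HH_j$. The Hilbert--Schmidt norm of an entry is denoted by
$|X_{jn}|$. An operator $X$ defined on $D$ has the matrix
$X_{jn}=P_jX|_{\HH_n}$, and $\Sch_2$ is identified with the set of matrices for
which $\sum|X_{jn}|^2<\infty$. Matrices are multiplied by the usual rule; every
such series below converges absolutely.

\begin{defn}
For an integer $m\ge0$, let
\[
\Omega_m=\{(j,n)\in\ZZ^2: j\ne n,\ \max(|j|,|n|)>m\}.
\]
The matrix $J_mX$ is obtained from $X$ by replacing the entries indexed by
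$\Omega_m$ with zeros. The matrix $Y=\Gamma_mX$ vanishes outside $\Omega_m$ and
satisfies
\begin{equation}\label{comm}
A_jY_{jn}-Y_{jn}A_n=X_{jn},\qquad (j,n)\in\Omega_m.
\end{equation}
\end{defn}

In the basis \eqref{blocks}, one solves \eqref{comm} by dividing each scalar
entry by a difference of eigenvalues. By \eqref{gap}, the matrix $\Gamma_mX$ is
well defined and
\begin{equation}\label{Gentry}
|(\Gamma_mX)_{jn}|\le\frac{\gamma\,|X_{jn}|}{1+|j-n|}.
\end{equation}

We can now state the result.

\begin{thm}\label{main}
Let $L_{bc}$ be given by \eqref{dirac}, with $bc\in\{per,ap,dir\}$. For every
sufficiently large $m$, there are $U,V\in\Sch_2$ with $\|U\|_2\le1/2$ that have
the following properties.
\begin{enumerate}
\item The boundedly invertible operator $W(I+U)$ maps $D$ onto $D$, and
\[
L_{bc}W(I+U)=W(I+U)(A-V).
\]
\item The subspaces $\HH_{(m)}$ and $\HH_n$, $|n|>m$, are invariant for $A$ and
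$V$. With subscripts denoting the restrictions to these subspaces,
\[
L_{bc}=W(I+U)\Big((A-V)_{(m)}\oplus\bigoplus_{|n|>m}(A-V)_n\Big)
(I+U)^{-1}W^{-1}.
\]
\item $V=J_0Q+J_0(Q\Gamma_0Q)+C$, where $C\in\Sch_1$.
\end{enumerate}
\end{thm}

\begin{rem}
Assertions (1) and (2) constitute \cite[Theorem 2.2]{BKU}. By \eqref{blocks}, we
have $\dim\HH_n\le2$, while $\dim\HH_{(m)}$ is $2m+1$ for $bc=dir$ and $4m+2$
otherwise. In the latter case, the bound $2m+2$ printed in \cite{BKU} for the
same space is a miscount. Assertion (3) is the formula of
\cite[Theorem 6.6]{BKU} from which the eigenvalue asymptotics are derived there.
The remaining clauses of that theorem describe the auxiliary operators of the
two-stage construction. We neither need nor reprove them; equation \eqref{Psi}
takes their place.
\end{rem}

\section{Preliminary similarity transform}\label{gauge}

The first lemma replaces $L_{bc}$ with $A-Q$ and describes the matrix of $Q$.

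\begin{lem}\label{W}
We have $WD=D$ and $W^{-1}L_{bc}W=A-Q$. Moreover, $|Q_{jn}|=w_{j+n}$ for a
nonnegative sequence $w\in\ell^2$.
\end{lem}

\begin{proof}
The functions $\phi_1$ and $\phi_2$ belong to $W_2^1$ and vanish at $0$. At
$\omega$, they vanish if $bc\in\{per,ap\}$ and are equal if $bc=dir$. Hence
$W^{\pm1}D\subseteq D$. The components of $W^{-1}L_{bc}Wy$ are
\[
iy_1'-(p_1+\phi_1')y_1-q_2y_2\qquad\text{and}\qquad
-iy_2'-(p_4-\phi_2')y_2-q_3y_1,
\]
where $p_1+\phi_1'=d_1$ and $p_4-\phi_2'=d_2$. This proves the first assertion.

Next, $\la Qe^1_n,e^1_j\ra=\la Qe^2_n,e^2_j\ra=0$, whereas
\[
\la Qe^2_n,e^1_j\ra=\frac1\omega\int_0^\omega q_2e^{i(\lambda_j+\lambda_n)t}dt,
\qquad
\la Qe^1_n,e^2_j\ra=\frac1\omega\int_0^\omega q_3e^{-i(\lambda_j+\lambda_n)t}dt.
\]
Thus, written in the basis \eqref{blocks}, $Q_{jn}$ depends only on $j+n$.
Finally, $\sum_jw_j^2=\|QP_0\|_2^2<\infty$, since $\HH_0$ is a finite-dimensional
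space of bounded functions.
\end{proof}

\begin{rem}\label{Wbdd}
The word ``unitary'' in the definition of $W$ applies when $p_1$ and $p_4$ are
real. For complex potentials, $\phi_1$ and $\phi_2$ are complex-valued and
continuous, so $W$ and $W^{-1}$ are bounded. Only this boundedness is used.
\end{rem}

The second lemma allows us to check similarity entry by entry. It is a version
of the familiar passage from weak to strong solutions of an operator equation;
cf.\ \cite{AMM}.

\begin{lem}\label{weak}
Let $S$ and $V$ be bounded operators, with $S$ boundedly invertible, such that
\begin{equation}\label{entry}
A_jS_{jn}-S_{jn}A_n=(QS-SV)_{jn},\qquad j,n\in\ZZ,
\end{equation}
where $QS$ is the product of matrices. Then $SD=D$ and $(A-Q)S=S(A-V)$.
\end{lem}

\begin{proof}
The values of the basis functions \eqref{blocks} are unit vectors of $\CC^2$.
Therefore, for $z\notin\sigma(A)$,
\[
\|(A-z)^{-1}f\|_{L^\infty}\le\Big(\sum_\mu|\mu-z|^{-2}\Big)^{1/2}\|f\|,
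\]
where $\mu$ runs over the eigenvalues of $A$, counted with multiplicity. The sum
tends to $0$ as $z\to\infty$ along the imaginary axis. Since $q_2,q_3\in L^2$, so
does $\|Q(A-z)^{-1}\|$. The same is true of $\|V(A-z)^{-1}\|$ and of
$\|Q^\dagger(A^*-\bar z)^{-1}\|$, where $Q^\dagger$ is the multiplication by the
conjugate transpose of the matrix function defining $Q$. By the Neumann series,
we can fix $z$ such that $A-Q-z$, $A-V-z$, and $T=A^*-Q^\dagger-\bar z$ are
bijections of $D$ onto $\HH$.

For $f\in\HH_n$ and $g\in\HH_j$, Parseval's identity gives
$\la(QS)_{jn}f,g\ra=\la Sf,Q^\dagger g\ra$. So \eqref{entry} says that
\[
\la Sf,Tg\ra=\la S(A-V-z)f,g\ra.
\]
By linearity and continuity in the graph norm of $A$, this holds for all
$f,g\in D$. The right-hand side equals $\la u,Tg\ra$ with
$u=(A-Q-z)^{-1}S(A-V-z)f$. Since $T$ is onto, we get
\[
Sf=(A-Q-z)^{-1}S(A-V-z)f,\qquad f\in D.
\]
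The operator on the right is a composition of bijections $D\to\HH\to\HH\to D$,
and both assertions follow.
\end{proof}

\section{Estimates for the transforms $J$ and $\Gamma$}\label{est}

Let $\rho_k=(1+|k|)^{-2/3}$, $k\in\ZZ$. This sequence is even and belongs to
$\ell^2$.

\begin{defn}
The Hilbert space $\M$ consists of the matrices $X$ with
\[
\|X\|_*^2=\sum_{j,n}\frac{|X_{jn}|^2}{\rho_{j-n}}<\infty.
\]
We denote by $a_j(X)^2$ and $b_n(X)^2$ the contributions of the $j$-th row and of
the $n$-th column to this sum, with $a_j(X),b_n(X)\ge0$.
\end{defn}

Clearly, $\|X\|_2\le\|X\|_*=\|a(X)\|=\|b(X)\|$. With $w$ from Lemma \ref{W}, put
\[
h_k=\sum_lw_l^2\rho_{k-l},\qquad K=(\|\rho\|\,\|h\|)^{1/2}.
\]
The sequence $h$ is a combination of translates of $\rho$ with summable
coefficients, so $\|h\|\le\|w\|^2\|\rho\|<\infty$. For $X,Y\in\M$, the
Cauchy--Schwarz inequality gives
\begin{align}
\sum_k|Q_{jk}|\,|Y_{kn}|
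&\le\Big(\sum_kw_{j+k}^2\rho_{k-n}\Big)^{1/2}b_n(Y)=h_{j+n}^{1/2}\,b_n(Y),
\label{QY}\\
\sum_k|X_{jk}|\,|Q_{kn}|
&\le a_j(X)\Big(\sum_k\rho_{j-k}w_{k+n}^2\Big)^{1/2}=a_j(X)\,h_{j+n}^{1/2}.
\label{XQ}
\end{align}
In the same way, using \eqref{QY},
\begin{equation}\label{XQY}
\sum_k|X_{jk}|\,|(QY)_{kn}|
\le a_j(X)\Big(\sum_k\rho_{j-k}h_{k+n}\Big)^{1/2}b_n(Y)
\le Ka_j(X)b_n(Y).
\end{equation}
Since $J_m$ only deletes entries, \eqref{XQ} and \eqref{XQY} also bound the
$(j,n)$ entries of $XJ_mQ$ and $XJ_m(QY)$, respectively.

\begin{lem}\label{small}
There are numbers $\varepsilon_m\to0$ such that, for all $m\ge0$ and $X,Y\in\M$,
\begin{gather}
\|\Gamma_mQ\|_*\le\varepsilon_m,\label{s0}\\
\|\Gamma_m(QX)\|_*\le\varepsilon_m\|X\|_*,\qquad
\|\Gamma_m(XJ_mQ)\|_*\le\varepsilon_m\|X\|_*,\label{s1}\\
\|\Gamma_m(XJ_m(QY))\|_*\le\gamma K\|X\|_*\|Y\|_*.\label{s2}
\end{gather}
\end{lem}

\begin{proof}
Since $(1+|k|)^{-2}=\rho_k^3$, inequality \eqref{Gentry} shows that every matrix
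$Z$ satisfies
\begin{equation}\label{Gnorm}
\|\Gamma_mZ\|_*^2\le\gamma^2\sum_{(j,n)\in\Omega_m}\rho_{j-n}^2|Z_{jn}|^2.
\end{equation}
Together with \eqref{XQY} and $\rho_k\le1$, this gives \eqref{s2}.

For a nonnegative $u\in\ell^2$, let
\[
\tau_m(u)=\Big(\sum_{(j,n)\in\Omega_m}\rho_{j-n}^2u_{j+n}^2\Big)^{1/2}.
\]
The map $(j,n)\mapsto(j-n,j+n)$ is injective, so the same sum taken over $\ZZ^2$
is at most $\|\rho\|^2\|u\|^2$. Hence $\tau_m(u)\to0$. By \eqref{Gnorm}, we have
$\|\Gamma_mQ\|_*\le\gamma\tau_m(w)$.

By the Cauchy--Schwarz inequality, the sum of $\rho_{j-n}^2h_{j+n}$ over any one
row or column of $\Omega_m$ is at most $\|\rho\|\tau_m(h)$. Therefore,
\eqref{Gnorm} and \eqref{QY} yield
\[
\|\Gamma_m(QX)\|_*^2
\le\gamma^2\sum_nb_n(X)^2\sum_{j:\,(j,n)\in\Omega_m}\rho_{j-n}^2h_{j+n}
\le\gamma^2\|\rho\|\tau_m(h)\|X\|_*^2.
\]
Using \eqref{XQ} and summing first over $n$, we get the same bound for
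$\|\Gamma_m(XJ_mQ)\|_*^2$. Thus, \eqref{s0} and \eqref{s1} hold with
$\varepsilon_m=\gamma\tau_m(w)+\gamma(\|\rho\|\tau_m(h))^{1/2}$.
\end{proof}

\begin{rem}
In general, \eqref{s1} fails without the weight. Let $X$ have a single nonzero
entry, placed at $(-n,n)$ with $n>m$ and given by a fixed numerical matrix.
Multiplication by $Q$ reflects this entry back to the vicinity of the diagonal,
and $\|\Gamma_m(QX)\|_2$ depends on neither $n$ nor $m$. The norm $\|\cdot\|_*$
charges such an $X$ the factor $(1+2n)^{1/3}$.
\end{rem}

\section{Final similarity transform}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m$ be so large that $2\varepsilon_m(1+2\gamma K)\le1/2$. By Lemma
\ref{small}, the formula
\begin{equation}\label{Psi}
\Psi(X)=\Gamma_m\big(Q+QX-XJ_m(Q+QX)\big)
\end{equation}
defines a map of $\M$ into itself with $\|\Psi(0)\|_*\le\varepsilon_m$. Suppose
that $\|X\|_*,\|Y\|_*\le2\varepsilon_m$. Writing
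\[
XJ_m(QX)-YJ_m(QY)=(X-Y)J_m(QX)+YJ_m(Q(X-Y)),
\]
we obtain from \eqref{s1} and \eqref{s2} that
\[
\|\Psi(X)-\Psi(Y)\|_*\le(2\varepsilon_m+4\gamma K\varepsilon_m)\|X-Y\|_*
\le\tfrac12\|X-Y\|_*.
\]
Hence $\Psi$ is a contraction of the ball $\|X\|_*\le2\varepsilon_m$ into itself.
Let $U$ be its fixed point, and put
\[
V=J_m(Q+QU).
\]
We have $\|U\|_2\le2\varepsilon_m\le1/2$, so $I+U$ is boundedly invertible. By
\eqref{QY},
\[
|V_{nn}|\le w_{2n}+\|h\|^{1/2}b_n(U).
\]
Since $V$ has only finitely many nonzero entries off the diagonal, $V\in\Sch_2$.

\smallskip
\emph{Assertions (1) and (2).} We claim that
\[
A_jU_{jn}-U_{jn}A_n=(Q+QU-V-UV)_{jn},\qquad j,n\in\ZZ.
\]
On $\Omega_m$, the matrix $V$ vanishes, and the claim follows from
$U=\Gamma_m(Q+QU-UV)$ and \eqref{comm}. Outside $\Omega_m$, both sides are zero,
because $J_mU=0$, $J_m(Q+QU)=V$, and $J_m(UV)=(J_mU)V=0$. The claim is precisely
\eqref{entry} for $S=I+U$, so Lemmas \ref{weak} and \ref{W} give (1).

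The bounded operator $V=J_mV$ leaves $\HH_{(m)}$ and $\HH_n$, $|n|>m$, invariant,
and $A$ is the orthogonal direct sum of its restrictions to these subspaces.
Hence so is $A-V$, and (2) follows from (1).

\smallskip
\emph{Assertion (3).} Since $\Gamma_0Q\in\M$, the argument used for $V$ shows
that $J_0Q$ and $J_0(Q\Gamma_0Q)$ belong to $\Sch_2$. Let
$C=V-J_0Q-J_0(Q\Gamma_0Q)$ and $R=QU-UV$, and fix $|n|>m$. The $n$-th columns of
$U$ and $\Gamma_0Q+\Gamma_0R$ coincide, so $C_{nn}=(Q\Gamma_0R)_{nn}$. By
\eqref{QY}, we have $|R_{kn}|\le h_{k+n}^{1/2}b_n(U)+|U_{kn}|\,\|V\|_2$, whence
\[
\Big(\sum_k\rho_{k-n}|R_{kn}|^2\Big)^{1/2}\le(K+\|V\|_2)\,b_n(U).
\]
Put $c_n=\big(\sum_k\rho_{k-n}^2w_{k+n}^2\big)^{1/2}$, so that
$\|c\|\le\|\rho\|\,\|w\|$. By \eqref{Gentry} and the Cauchy--Schwarz inequality,
\[
|C_{nn}|\le\gamma\sum_kw_{n+k}\,\rho_{k-n}^{3/2}\,|R_{kn}|
\le\gamma(K+\|V\|_2)\,c_n\,b_n(U).
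\]
The right-hand side is summable in $n$. The operator $C$ is the direct sum of an
operator in $\HH_{(m)}$ and the blocks $C_{nn}$, $|n|>m$, which have rank at most
two. Therefore, $C\in\Sch_1$.
\end{proof}

\begin{rem}
We close with two by-products of the proof.
\begin{enumerate}
\item The construction is effective. The iterations $U_0=0$,
$U_{k+1}=\Psi(U_k)$ satisfy $\|U-U_k\|_*\le2^{1-k}\varepsilon_m$.
\item The quadratic closeness theorem of \cite{DM} follows. Let
$\widetilde P_n=(I+U)P_n(I+U)^{-1}$. For large $|n|$, these are Riesz projections
of $A-Q$, by \eqref{gap} and because $|V_{nn}|\to0$. The identity
$\widetilde P_n-P_n=(UP_n-P_nU)(I+U)^{-1}$ gives
$\sum_n\|\widetilde P_n-P_n\|_2^2\le16\|U\|_2^2$.
\end{enumerate}
\end{rem}

\end{document}
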